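\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the density of torsion points for sections of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $M$ be a line bundle on a projective hyper-K\"ahler manifold $X$, topologically trivial along the smooth fibers of a Lagrangian fibration. Voisin showed that the fibers on which $M$ is torsion are dense when the fibration is isotrivial, and when it has maximal variation and $\dim X\leq 8$. Bakker removed the bound on the dimension by means of Gao's mixed Ax--Schanuel theorem. We give a short direct proof, valid in every dimension. When the variation is maximal, a degenerate Betti map would have a nonzero affine vector field tangent to its image, and the monodromy allows no such field.
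\end{abstract}

\section{Introduction}

\subsection{The problem and the main result}

Let $X$ be a projective irreducible hyper-K\"ahler manifold of dimension $2n$. Thus $X$ is simply connected and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Let $\phi:X\rightarrow B$ be a Lagrangian fibration. We write $B^0$ for the set of smooth points of $B$ over which $\phi$ is smooth, and $X^0=\phi^{-1}(B^0)$. The fibers $X_b$, $b\in B^0$, are abelian varieties of dimension $n=\dim B$.

Suppose that $M\in\Pic X$ has topologically trivial restrictions $M_b:=M_{\mid X_b}$, $b\in B^0$. These form a section $\nu_M$ of $\Pic^0(X^0/B^0)$. For each $N$, the condition $N\nu_M(b)=0$ amounts to $n$ equations in $n$ unknowns, which suggests the following question, studied by Voisin in \cite{voisin}.

\begin{question}\label{question}
Are the points $b$ for which $M_b$ is torsion dense in $B^0$?
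\end{question}

\begin{Defi}
The fibration $\phi$ is (locally) isotrivial if the period map of the Hodge structures $H^1(X_b)$ is locally constant. It has maximal variation if this map is an immersion at the general point of $B^0$.
\end{Defi}

The purpose of this note is to give a simple proof of the following result.

\begin{theo}\label{theomain}
Let $X$, $\phi$, $M$ be as above, with $\phi$ isotrivial or of maximal variation. Then $\{b\in B^0 : M_b \text{ is torsion}\}$ is dense in $B^0$ for the usual topology.
\end{theo}

With the additional hypothesis $\dim X\leq 8$ in the case of maximal variation, this is the main theorem of \cite{voisin}, where it is applied to Beauville's conjecture on the Chow ring of $X$. The statement in all dimensions is due to Bakker \cite{bakker}. He also proved that one of the two cases always occurs, so that Question \ref{question} always has a positive answer. Our contribution is the proof, which uses neither of these papers as an input.

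\subsection{Earlier proofs and the method}

Like its predecessors, our proof studies the Betti map $a$, which expresses $\nu_M$ in flat real coordinates. One has to show that $a$ is somewhere submersive, unless $\nu_M$ is torsion.

For maximal variation, Voisin uses a theorem of Andr\'e, Corvaja and Zannier \cite{ACZ}, based on Andr\'e's theorem on the monodromy of mixed Hodge structures \cite{andre}. She combines it with the Donagi--Markman cubic and the classification of cubics with vanishing Hessian, which is the source of the bound on $\dim X$. Bakker uses instead Gao's theorem on the rank of the Betti map (\cite{gao1}, see also \cite{gao2}, \cite{gaozhang}), a consequence of the mixed Ax--Schanuel theorem. The latter was proved by o-minimal methods. It can also be deduced \cite{chiu} from the differential Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Either way, the route goes through mixed Mumford--Tate groups and weakly special subvarieties. Amerik and Cantat \cite{AC} found a different proof, by pluripotential theory, for the Betti map of a parabolic automorphism of $X$. The translation attached to an arbitrary $M$ is a priori only a birational map.

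Our argument is the following. Suppose that $\nu_M$ is not torsion and that $a$, which takes values in a real affine space, is nowhere submersive.
\begin{enumerate}
\item A nonzero affine vector field can be tangent to the image of $a$ only along a nowhere dense set of parameters (Proposition \ref{pronofield}). This follows by linear algebra from the irreducibility of the monodromy.
\item A disc in a fiber of $a$, along which the periods vary, produces a nonzero \emph{rational} affine vector field tangent to the image at the corresponding point (Proposition \ref{profield}).
\end{enumerate}
There are countably many rational fields, so these statements contradict each other at a very general point. No theory of special subvarieties and no dimension count is needed. The second step borrows the computation with the connection form which underlies \cite[Theorem A]{BCFN} and goes back to Ax \cite{ax}; see also \cite[Theorem 4.1]{kowalski}. The part that we need takes one paragraph, and is proved in Lemma \ref{leframe}.

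In the isotrivial case we keep two ideas of \cite{voisin}: a certain $2$-form on the base vanishes, and the vanishing of a holomorphic $1$-form on a compact subvariety persists under deformation. We combine them directly, without the local structure theory of Lagrangian fibrations or the degenerate Monge--Amp\`ere equation.

Section \ref{secbetti} introduces the Betti map and its monodromy. Section \ref{secmax} treats the case of maximal variation and Section \ref{seciso} the isotrivial case.

\section{The Betti map and its monodromy}\label{secbetti}

\subsection{Standard results}

Apart from textbook material, we use the following facts.

\begin{itemize}
\item[(A)] (Matsushita \cite[Lemma 2.2]{matsushita}.) For $b\in B^0$, the restriction map $H^2(X,\R)\rightarrow H^2(X_b,\R)$ has rank $1$.

\item[(B)] (Deligne \cite[4.1.1, 4.1.2, 4.2.6, 4.2.9]{deligne}.) Let $Z\rightarrow Y$ be a smooth projective morphism, with $Y$ a smooth connected quasi-projective variety.

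(B1) The monodromy invariants in $H^k(Z_y,\R)$ are the classes coming from a smooth compactification of $Z$. They form a Hodge substructure which is independent of $y$.

(B2) The monodromy representation on $H^k(Z_y,\R)$ is semisimple, and the identity component of the Zariski closure of its image is a semisimple group.

Taking fiber powers of $Z$, we can apply this to the tensor powers of $H^1(Z_y,\R)$.

\item[(C)] (See \cite[1.4 and 4.3]{katz}.) Let $Z\rightarrow Y$ be as in (B), and let $D\subset Z$ be a divisor which is smooth over $Y$. The spaces $H^1(Z_y\setminus D_y,\C)$ form an algebraic vector bundle on $Y$ whose Gauss--Manin connection is algebraic. The subspaces $H^0(Z_y,\Omega^1_{Z_y}(\log D_y))$ form an algebraic subbundle.
\end{itemize}

\subsection{The Betti map}

Let $\tB\rightarrow B^0$ be the universal cover and $\Gamma$ its group. Let $M^\times$ be the complement of the zero section in the total space of $M_{\mid X^0}$. For $b\in\tB$, the groups $V_\Z=H^1(X_b,\Z)$ and $E_\Z=H^1(M_b^\times,\Z)$ do not depend on $b$. Since $c_1(M_b)=0$, the Gysin sequence gives an exact sequence of $\Gamma$-modules
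$$0\rightarrow V_\Z\rightarrow E_\Z\stackrel{r}{\rightarrow}\Z\rightarrow 0,$$
with trivial action on $\Z$. Put $V=V_\Z\otimes\R$ and $E=E_\Z\otimes\R$. The group $\Gamma$ acts on the affine space $E_1:=r^{-1}(1)\subset E$, which has dimension $2n$ and direction $V$. We denote by $J_b$ the complex structure on $V$ defined by $V_\C=H^{1,0}(X_b)\oplus H^{0,1}(X_b)$. An ample class on $X$ gives a $\Gamma$-invariant symplectic form $\langle\,,\,\rangle$ on $V$ such that each $\langle\,\cdot\,,J_b\,\cdot\,\rangle$ is definite.

We apply (C) to the $\mathbb{P}^1$-bundle $\mathbb{P}(M\oplus\mathcal{O})$ over $X^0$, with $D$ the union of the sections $0$ and $\infty$. We get algebraic bundles $\mathcal{F}\subset\mathcal{E}$ on $B^0$ and an algebraic connection $\nabla$ on $\mathcal{E}$. On $\tB$, the flat bundle $\mathcal{E}$ becomes $\tB\times E_\C$, and $\mathcal{F}$ becomes a holomorphic family of subspaces $F_b\subset E_\C$.

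The bundle $M_b$ has a flat unitary connection. Let $w$ be the fiber coordinate with respect to a local flat unitary frame. Then $dw/w$ is a global logarithmic form on $M_b^\times$, whose real part $d\log|w|$ is exact. We define the \emph{Betti map} by
$$a:\tB\rightarrow E_1,\qquad a(b)=\Big[\frac{1}{2\pi i}\frac{dw}{w}\Big].$$
It is $\Gamma$-equivariant. Modulo $\Z$, the periods of $a(b)$ give the holonomy of the connection. In other words, up to a sign convention,
\begin{equation}\label{eqlift}
a(b)\ \text{ is a lift of }\ M_b\in\Pic^0(X_b)=V/V_\Z=E_1/V_\Z.
\end{equation}
In particular $M_b$ is torsion when $a(b)\in E_\Q$.

Subtracting a multiple of $dw/w$ from a logarithmic $1$-form removes both of its residues and leaves a form coming from $X_b$. Hence $F_b=H^{1,0}(X_b)\oplus\C\, a(b)$. As $H^{1,0}(X_b)$ contains no nonzero real vector,
\begin{equation}\label{eqreal}
F_b\cap V=0,\qquad F_b\cap E_1=\{a(b)\}.
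\end{equation}
It follows that $a$ is real analytic, and that its fibers $a^{-1}(e)=\{b : e\in F_b\}$ are complex analytic subsets of $\tB$.

Let $\rho$ be the maximum of the real rank of $da$, and let $\Omega\subset\tB$ be the dense open set where it is attained. If $\rho=2n$, then $a$ is open on $\Omega$. The set $a^{-1}(E_\Q)$ is then dense, and the conclusion of Theorem \ref{theomain} holds.

\subsection{Two lemmas on the monodromy}

The first lemma plays the role of Manin's theorem of the kernel.

\begin{lemm}\label{lefixed}
If $\Gamma$ fixes a point of $E_1$, then $M_b$ is torsion for all $b$ in a dense Zariski open subset of $B^0$.
\end{lemm}

\begin{proof}
The fixed points are defined by linear equations over $\Q$, so there is a rational one, say $e$. Choose a dense Zariski open set $U\subset B^0$ over which $M^\times\rightarrow B^0$ has a finite \'etale multisection. Then $H^2(U,\Q)\rightarrow H^2(M^\times_U,\Q)$ is injective, and the Leray spectral sequence shows that $e$ comes from $H^1(M^\times_U,\Q)$. Since $r(e)=1$, the Gysin sequence of $M^\times_U\rightarrow X_U$ gives $c_1(M)=0$ in $H^2(X_U,\Q)$. Thus $c_1(M)$ is a rational combination of classes of divisors contained in $X\setminus X_U$. As $H^1(X,\mathcal{O}_X)=0$, a power of $M$ is trivial on $X_U$.
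\end{proof}

We may therefore assume for the rest of the paper that
\begin{equation}\label{eqnofixed}
\Gamma\ \text{ fixes no point of }\ E_1,
\end{equation}
and our task is to prove that $\rho=2n$.

The second lemma is known; see \cite{voisin} for (i) and \cite[Corollary 5.6]{AV} for (ii). We include the proof.

\begin{lemm}\label{leirred}
(i) A subspace $W\subset V$ stable under $\Gamma$ and under some $J_b$ is $0$ or $V$.

(ii) If $\phi$ is not isotrivial, $V$ is an irreducible representation of $\Gamma$.
\end{lemm}

\begin{proof}
(i) The form $\langle\,,\,\rangle$ is nondegenerate on $W$, so $V=W\oplus W^\perp$. If both summands were nonzero, their symplectic forms would give two independent invariants in $\bigwedge^2V=H^2(X_b,\R)$. This contradicts (A) and (B1).

(ii) Let $C=(\End V)^\Gamma$. By (B1) applied to $\End V\cong V^{\otimes2}$, the operator $[J_b,\,\cdot\,]$ preserves $C$, and its restriction to $C$ is independent of $b$. Suppose that $W\neq 0,V$ is $\Gamma$-stable. By (B2) it is the image of a projector $p\in C$. The element $t=[J_b,p]$ of $C$ is independent of $b$, and is nonzero by (i). It anticommutes with $J_b$, so (i) applies to its kernel and shows that $t$ is invertible. Then $J_b=\frac12[J_b,t]\,t^{-1}$ is independent of $b$, that is, $\phi$ is isotrivial.
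\end{proof}

\section{Proof of Theorem \ref{theomain} when the variation is maximal}\label{secmax}

\subsection{Affine vector fields tangent to the Betti map}

An element $\xi\in\Hom(E,V)$ defines an affine vector field $e\mapsto\xi e$ on $E_1$. We consider the locus where this field is tangent to $a$:
$$Z_\xi=\{b\in\Omega\ :\ \xi a(b)\in\im da_b\}.$$

\begin{prop}\label{pronofield}
Assume that $\phi$ is not isotrivial and that $\rho<2n$. Then $Z_\xi$ is nowhere dense in $\tB$ for every $\xi\neq0$.
\end{prop}

\begin{proof}
The set $Z_\xi$ is the intersection of $\Omega$ with the real analytic subset of $\tB$ on which $\im da_b+\R\,\xi a(b)$ has dimension $\leq\rho$. So it is nowhere dense or equal to $\Omega$, and we must show that the vector space
$$\fn=\{\xi\in\Hom(E,V)\ :\ Z_\xi=\Omega\}$$
is zero. As $a$ is equivariant, $\fn$ is stable under conjugation by $\Gamma$.

An element of $\fn$ vanishing on $V$ is a constant vector field, with value in $\bigcap_{b\in\Omega}\im da_b$. This intersection is a proper $\Gamma$-stable subspace of $V$, hence is zero by Lemma \ref{leirred}(ii). Restriction to $V$ therefore embeds $\fn$ in $\End V$. Consequently $\Hom(\fn,V)$ is a quotient of $V^{\otimes3}$, and is a semisimple $\Gamma$-module by (B2).

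Suppose that $\fn\neq0$. The equivariant map
$${\rm ev}:E\rightarrow\Hom(\fn,V),\qquad x\mapsto(\xi\mapsto\xi x),$$
is then nonzero on $V$, hence injective on $V$ by irreducibility. Composing it with an equivariant projection onto ${\rm ev}(V)\cong V$, we get an equivariant retraction $E\rightarrow V$. Its kernel is a $\Gamma$-stable line which meets $E_1$ in exactly one point. This contradicts (\ref{eqnofixed}).
\end{proof}

\subsection{The Zariski closure of a flat frame}

Let $P$ be the frame bundle of $\mathcal{E}$, that is, the algebraic variety of pairs $(b,p)$ with $b\in B^0$ and $p:E_\C\rightarrow\mathcal{E}_b$ an isomorphism. As a complex manifold,
$$P=\Gamma\backslash\big(\tB\times\GL(E_\C)\big),\qquad\gamma(b,g)=(\gamma b,\gamma g).$$
The $1$-form $\theta=g^{-1}dg$, with values in $\End E_\C$, descends to $P$. It is algebraic, being equal to $p^{-1}\nabla p$.

Let $\Delta\subset\tB$ be a holomorphic disc, and let $\overline{Y}$ be the Zariski closure of the image of $\Delta\times\{1\}$ in $P$. By the identity principle, $\overline{Y}$ is irreducible and does not change when $\Delta$ is replaced by a smaller disc. Let $Y\subset\overline{Y}$ be a smooth dense Zariski open subset on which $\theta:T_{Y,y}\rightarrow\End E_\C$ has constant rank, and let $\widetilde{Y}$ be its preimage in $\tB\times\GL(E_\C)$. We shrink $\Delta$ so that $\Delta\times\{1\}\subset\widetilde{Y}$, and fix $b\in\Delta$. Let $\Gamma_Y\subset\GL(E_\Z)$ be the monodromy group of the pull-back of $\mathcal{E}$ to $Y$, at the base point $(b,1)$. Let $G$ be its Zariski closure and $\fg$ the Lie algebra of $G$.

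The first paragraph of the next proof follows \cite{BCFN}. The last one is Chevalley's argument on derived algebras (see \cite[\S7]{borel}).

\begin{lemm}\label{leframe}
The image $\fh$ of $dg:T_{\widetilde{Y},(b,1)}\rightarrow\End E_\C$ contains $[\fg,\fg]$.
\end{lemm}

\begin{proof}
The map $g:\widetilde{Y}\rightarrow\GL(E_\C)$ has constant rank. Near $(b,1)$ it is therefore a submersion onto a submanifold whose tangent space at $1$ is $\fh$. Since $g=1$ on $\Delta\times\{1\}$, the image of $\theta_{\mid\widetilde{Y}}$ is $\fh$ at all points $(b',1)$ with $b'\in\Delta$ close to $b$. These points are Zariski dense in $Y$ and $\theta$ is algebraic, so $\theta_{\mid Y}$ takes its values in $\fh$ everywhere. The same then holds for $d\theta_{\mid Y}$, and the identity $d\theta(u,v)=-[\theta(u),\theta(v)]$ shows that $\fh$ is a Lie algebra.

Let $H\subset\GL(E_\C)$ be the connected, possibly nonclosed, Lie subgroup with Lie algebra $\fh$. A smooth loop in $Y$ lifts to a path $(b(t),g(t))$ in $\widetilde{Y}$ from $(b,1)$ to some $(\gamma b,\gamma)$, and every element of $\Gamma_Y$ arises as such an endpoint $g(1)$. As $g(t)^{-1}g'(t)\in\fh$, the path $g(t)$ stays in $H$. Thus $\Gamma_Y\subset H$.

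In particular $\Gamma_Y$ normalizes $\fh$. Hence so does $G$, and $[\fh,\fg]\subset\fh$. The connected group $H$ therefore preserves $\fg+\fh$ and acts trivially on $(\fg+\fh)/\fh$. So the Zariski closed condition $({\rm Ad}\,h-1)\fg\subset\fh$ holds for $h\in\Gamma_Y$, hence for $h\in G$. Differentiating it gives $[\fg,\fg]\subset\fh$.
\end{proof}

\begin{prop}\label{profield}
Let $\Delta\subset\tB$ be a holomorphic disc on which $a$ is constant, equal to $e$, and on which the period map is not constant. Then there exist $b\in\Delta$ and a nonzero $\xi\in\Hom(E_\Q,V_\Q)$ such that $\xi e\in\im da_b$.
\end{prop}

\begin{proof}
We use the notation above. The family $X^0\times_{B^0}Y\rightarrow Y$ has a nonconstant period map. By (B1), its monodromy on $V$ cannot become trivial on a finite cover of $Y$, so it is infinite. By (B2), the image of $\fg$ in $\End V_\C$ is a nonzero semisimple Lie algebra. Hence $[\fg,\fg]\neq0$. Since $\Gamma_Y$ consists of rational matrices preserving $r$, the algebra $\fg$ is defined over $\Q$ and maps $E_\C$ into $V_\C$. We can thus choose
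$$0\neq\xi\in[\fg,\fg]\cap\Hom(E_\Q,V_\Q).$$
By Lemma \ref{leframe}, there is a smooth path $(b(t),g(t))$ in $\widetilde{Y}$, with $t$ real, which starts at $(b,1)$ and satisfies $g'(0)=\xi$.

The condition $p(e)\in\mathcal{F}$ is Zariski closed in $P$. It holds on the image of $\Delta\times\{1\}$, hence on $Y$. Therefore
$$g(t)e-a(b(t))\in F_{b(t)}.$$
The left hand side vanishes at $t=0$. Dividing by $t$ and letting $t$ tend to $0$, we find that $\xi e-da_b(b'(0))\in F_b$. This vector also lies in $V$, so it is zero by (\ref{eqreal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain} in the case of maximal variation]
Suppose that $\rho<2n$. By Proposition \ref{pronofield} and Baire's theorem, there is a point $b_0\in\Omega$ at which the period map is an immersion and which lies in none of the countably many sets $Z_\xi$, $0\neq\xi\in\Hom(E_\Q,V_\Q)$. Choose a neighborhood $U$ of $b_0$ on which the period map is an immersion and $a$ is a submersion onto a submanifold $\Sigma\subset E_1$. Put $e=a(b_0)$.

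The set $a^{-1}(e)\cap U$ is complex analytic, of real dimension $2n-\rho>0$, so it contains a holomorphic disc $\Delta$. Proposition \ref{profield} gives $b\in\Delta$ and a nonzero rational $\xi$ with
$$\xi e\in\im da_b=T_{\Sigma,e}=\im da_{b_0}.$$
Thus $b_0\in Z_\xi$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{theomain} for an isotrivial fibration}\label{seciso}

The decomposition $V_\C=H^{1,0}\oplus H^{0,1}$ is now independent of $b$, and $\langle\,,\,\rangle$ pairs its two summands perfectly. There are two $\Gamma$-equivariant holomorphic $1$-forms on $\tB$,
$$\alpha:T_{\tB,b}\rightarrow H^{1,0},\qquad\beta:T_{\tB,b}\rightarrow H^{0,1}.$$
The first sends $u$ to $(\iota_{\tilde u}\sigma)_{\mid X_b}$, where $\tilde u$ is any lift of $u$ along $X_b$. It is an isomorphism at each point, because $X_b$ is Lagrangian. The second is the differential of $\nu_M:\tB\rightarrow H^{0,1}/V_\Z$. By (\ref{eqlift}), it corresponds to $\pm da$ under the projection $V\cong H^{0,1}$. We have to show that $\beta$ is injective at some point.

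\begin{lemm}\label{lespan}
The values of $\beta$ on any nonempty open subset of $\tB$ span $H^{0,1}$.
\end{lemm}

\begin{proof}
By analytic continuation, their complex span is independent of the open set, so it is $\Gamma$-stable. It is nonzero, since otherwise $a$ would be constant and its value would contradict (\ref{eqnofixed}). Now apply Lemma \ref{leirred}(i).
\end{proof}

The group $\Gamma$ preserves a lattice and a definite form on $V$, so it acts on $V$ through a finite group. Choose a connected \'etale $S^0\rightarrow B^0$ over which this action is trivial and $\phi$ has a section. The pulled back family is a polarized abelian scheme with level structure and constant moduli, hence a product $S^0\times A$. Let $S$ be a smooth projective completion of $S^0$. We get a generically finite dominant rational map
$$\psi:S\times A\dashrightarrow X.$$
We identify $H^1(A,\R)$ with $V$ and view $\alpha$ and $\beta$ as forms on $S^0$. Both extend holomorphically to $S$. Indeed, $\alpha$ is the K\"unneth component of $\psi^*\sigma$ in $H^0(S,\Omega^1_S)\otimes H^{1,0}$. The form $\beta$ is the differential of the map $\nu:S^0\rightarrow\Pic^0(A)$ defined by $M$, which extends to $S$ as does any rational map to an abelian variety.

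\begin{lemm}\label{lesym}
For all tangent vectors $u,u'$ at a point of $S$, one has $\langle\alpha(u),\beta(u')\rangle=\langle\alpha(u'),\beta(u)\rangle$.
\end{lemm}

\begin{proof}
The difference of the two sides is a holomorphic $2$-form $\eta_S$ on $S$. On $\tB$, the same expression is $\Gamma$-invariant, so it defines a form $\eta$ on $B^0$ whose pull-back to $S^0$ is $\eta_S$. The trace $\psi_*(pr_S^*\eta_S)$ is a holomorphic $2$-form on $X$, hence a multiple of $\sigma$. On a dense open set it equals $(\deg\psi)\,\phi^*\eta$, which is degenerate. So it vanishes, and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain} in the isotrivial case]
Let $\Sigma$ be a small ball in the smooth locus of $\nu(S)$, over which $\nu:S\rightarrow\nu(S)$ is a submersion. The fibers $S_t=\nu^{-1}(t)$, $t\in\Sigma$, form a differentiably trivial family of projective manifolds. For $v\in H^{0,1}$, consider the holomorphic, hence closed, $1$-form $\alpha_v=\langle\alpha,v\rangle$ on $S$.

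Let $t\in\Sigma$ and $v\in T_{\Sigma,t}\subset H^{0,1}$. At any point of $S_t$ we can write $v=\beta(u')$. If $u$ is tangent to $S_t$ at that point, then $\beta(u)=0$, and Lemma \ref{lesym} gives $\alpha_v(u)=0$. So $\alpha_v$ restricts to zero on $S_t$. Its restriction to any other fiber $S_{t'}$, $t'\in\Sigma$, is then a holomorphic form with zero cohomology class, so it vanishes as well.

By Lemma \ref{lespan}, the spaces $T_{\Sigma,t}$, $t\in\Sigma$, span $H^{0,1}$. Hence $\alpha$ itself restricts to zero on each fiber $S_t$. At a point $s\in S^0\cap\nu^{-1}(\Sigma)$, this says that $\ker\beta_s\subset\ker\alpha_s=0$. Thus $\rho=2n$.
\end{proof}

\end{document}
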